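\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GaL}{\Gamma L}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\lab}{Lab}
\DeclareMathOperator{\frat}{Frat}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fE}{\mathfrak E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title[Testing isomorphism of Cayley objects]{Testing isomorphism of Cayley objects over groups of bounded rank in polynomial time}
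\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rank of a finite group is the least $r$ such that all its subgroups are $r$-generated. It is proved that for fixed~$r$, the automorphism groups and isomorphisms of Cayley graphs, hypergraphs and relational structures over groups of rank at most~$r$ can be found in polynomial time. For a set of orders of density one, the same is proved for all graphs given with a transitive group of automorphisms.
\end{abstract}

\maketitle

\section{Introduction}
The best known algorithms for the graph isomorphism problem take quasipolynomial time \cite{B16,HJ}. No polynomial bound is known even for Cayley graphs given together with their groups. The case studied most is that of cyclic groups. Circulant graphs were settled in \cite{EP,M04}. Muzychuk and Ponomarenko showed that a cycle base of a permutation group can be found in polynomial time~\cite{MP17}, which reduces the canonization of any circulant object to finding its automorphism group. Later they tested isomorphism of Cayley objects over a cyclic group without finding that group~\cite{MP20}.\medskip

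Beyond cyclic groups, polynomial-time tests have been found one family at a time. They cover Cayley graphs over abelian groups of order $4p$~\cite{NP} and over $C_p\times C_{p^k}$ with $p\le 3$~\cite{R}, central Cayley graphs over almost simple groups~\cite{PV}, and direction graphs over fields of bounded degree~\cite{MPY}. One can add the CI-groups with few generators (see \cite{B77,DMMS}), and reductions to Sylow subgroups for some nilpotent groups \cite{D,WQYG}. As far as we know, the problem was open for graphs over the dihedral groups and over the groups $C_m\times C_m$.\medskip

We solve it for all groups of bounded rank. Here the {\it rank} of a finite group is its Pr\"ufer rank, the least $r$ such that every subgroup is generated by $r$ elements. An {\it object} on a set~$\Omega$ is a finite sequence of relations on~$\Omega$ (of any arities) and families of subsets of~$\Omega$, all listed explicitly. Colored digraphs, hypergraphs and designs are examples.

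\begin{theorem}\label{main}
Let $r$ be fixed. Given objects $X$ and $Y$ and transitive groups $G\le\aut(X)$ and $G'\le\aut(Y)$ of rank at most~$r$, one can find the group $\aut(X)$ and the coset of isomorphisms from $X$ to $Y$ in time polynomial in the size of the input. If $X$ consists of relations of bounded arity, then a canonical form of~$X$, not depending on~$G$, can also be found in polynomial time.
\end{theorem}

The groups $G$ and $G'$ need not be regular, solvable, or isomorphic. A group whose order is not divisible by the $r$th power of any prime has rank at most~$r$~\cite{G}. So we have the following special cases.

\begin{corollary}
For fixed $r$, isomorphism of Cayley objects can be tested in polynomial time over the metacyclic (in particular, dihedral) groups, the abelian groups with $r$ generators, the groups $\PSL_2(p)$ with $p$ prime, and all groups of $r$th-power-free order.
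\end{corollary}

For $r=1$, Theorem~\ref{main} computes the group that is assumed to be given in \cite[Corollary~1.3]{MP17}. Thus one circulant representation of an object yields all of them, up to equivalence, in polynomial time.\medskip

Removing the bound on the rank would give a polynomial-time isomorphism test for groups given by their tables, since the Latin square graph of a group $B$ determines~$B$ and is a Cayley graph over $B\times B$ (cf.~\cite{Mi78}). Nevertheless, the bound can be removed for almost all orders. A result of this kind for group isomorphism is due to Dietrich and Wilson~\cite{DW}.

\begin{theorem}\label{dense}
There is a set $\cN$ of positive integers of density one with the following property. Given a graph $X$ with $n\in\cN$ vertices and an arbitrary transitive group $G\le\aut(X)$, one can find $\aut(X)$ and a canonical form of $X$, not depending on~$G$, in time $\poly(n)$. In particular, isomorphism of Cayley graphs over arbitrary groups of order $n\in\cN$ can be tested in time $\poly(n)$.
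\end{theorem}

In both theorems the transitive group is a part of the input. Unlike \cite{EP,NP,R}, we do not solve the recognition problem, in which such a group has to be found.\medskip

The method of cycle bases cannot prove Theorem~\ref{main}, because there may be exponentially many conjugacy classes of regular subgroups. Indeed, let $K$ consist of the permutations $(x,z)\mapsto(x+t,z+v(x))$ of $\mathbb F_p^2\times\mathbb F_p$, where $t\in\mathbb F_p^2$ and $v$ is a polynomial of degree at most $p-2$. The $p^p$ permutations $(x,z)\mapsto(x,z+f(x))$, with $f$ a form of degree $p-1$, lie in distinct cosets of~$K$, and each conjugates the translation group into~$K$. As $|\AGL_3(p)|<p^{12}$, the group $K$ has at least $p^{p-12}$ classes of regular subgroups~$C_p^3$.\medskip

Instead, we enlarge the known group of automorphisms step by step. For $c\ge5$, denote by $\Gamma_c$ the class of finite groups with no section isomorphic to $\alt(c)$. The automorphisms lying in a given coset of a $\Gamma_c$-group can be found by the methods of Luks~\cite{Lu} and Miller~\cite{Mi83}. The next theorem says where to look for a new automorphism.

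\begin{theorem}\label{cosets}
Let $r$ be fixed. Given groups $G\le H\le\sym(n)$ with $G$ transitive of rank at most~$r$, one can construct in time $\poly(n)$ a list of cosets $Ww\subseteq\sym(n)$ such that
\begin{enumerate}
\item $W\in\Gamma_{c_1}$ for each of them, where $c_1$ depends only on $r$,
\item every group $K$ with $H<K\le\sym(n)$ has an element that lies in one of these cosets and not in $H$.
\end{enumerate}
\end{theorem}

The proof considers a minimal normal subgroup $M$ of the unknown group~$K$. If the simple factors of $M$ have no large alternating sections, then the action of $K$ on a suitable minimal block lies in one of a few small groups. Otherwise, the simple factors of $M$, as subgroups of $\sym(n)$, belong to a list of polynomial length that depends only on~$G$ (Sections~\ref{s:rank} and~\ref{s:normal}). Then either this list already contains an element of $K\setminus H$, or $M\le H$ and $M$ can be eliminated by the Frattini argument (Section~\ref{s:frames}). So the long list is consulted at only one level of imprimitivity, and this keeps the Main Algorithm of Section~\ref{s:main} polynomial. Theorem~\ref{dense} is proved in Section~\ref{s:dense}. The idea of eliminating non-abelian factors one level at a time, and of describing the result by wreath products, comes from \cite{M99,MP17,MP20}. As in those papers, the classification of finite simple groups is used.\medskip

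All algorithms are deterministic, and permutation groups are given by generators. We use the standard polynomial-time algorithms for them, including those for blocks and socles \cite[Section~3.1]{S}. Our references for permutation groups are \cite{DM,W}.\medskip

{\bf Notation.}

We write $[m]=\{1,\ldots,m\}$, and $m_p$ for the $p$-part of $m$. Maps are composed from left to right. The set $\Omega$ has $n$ elements.

For $K\le\sym(\Omega)$ and $\Delta\subseteq\Omega$, the group induced on $\Delta$ by its setwise stabilizer is $K^\Delta$. For a $K$-invariant partition $\fD$, the image and the kernel of the action on $\fD$ are $K^\fD$ and~$K_\fD$.

The normalizer and centralizer of $A\le\sym(\Delta)$ in $\sym(\Delta)$ are $N(A)$ and $C(A)$. If $A$ is transitive, then $C(A)$ is semiregular and isomorphic to $N_A(A_\delta)/A_\delta$.

In Sections~\ref{s:rank}--\ref{s:main}, the number $r$ is fixed. The word ``bounded'' and the symbols $O(\cdot)$ and $\poly(\cdot)$ allow dependence on~$r$.

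\section{Groups of bounded rank}\label{s:rank}

\subsection{Orders}
The class $\Gamma_c$ is closed under subgroups, quotients and extensions. Groups of rank at most $r$ lie in $\Gamma_{3r+3}$. By the Babai--Cameron--P\'alfy theorem~\cite{BCP}, there is $\gamma=\gamma(c)$ such that
\begin{equation}\label{bcp}
|L|\le m^{\gamma}\quad\text{for every primitive group $L\in\Gamma_c$ of degree $m$.}
\end{equation}
For each $d$, all the groups $\GL_d(q)$ lie in one class $\Gamma_c$ \cite[Section~5.7]{DM}. Hence for large~$c$, a simple group outside $\Gamma_c$ is alternating or classical, and its degree or dimension tends to infinity with~$c$.

\begin{lemma}\label{order}
Let $G$ have rank at most $r$, and put $b=r(\lceil\log_2r\rceil+2)$. Then $|G|$ divides the $b$th power of the exponent of $G$. If $G$ is transitive of degree $n$, then $|G|\le n^{O(1)}$.
\end{lemma}
\begin{proof}
A $p$-group of rank at most $r$ has a powerful subgroup of index at most $p^{b-r}$, and this subgroup is a product of $r$ cyclic groups \cite[Theorem~2.13, Corollary~2.8]{DDMS}. Applied to the Sylow subgroups, this gives the first statement. A transitive group $G$ embeds into an iterated wreath product of primitive groups that are sections of $G$ and whose degrees have product~$n$. The exponent of $G$ divides the product of their orders, which is $n^{O(1)}$ by~\eqref{bcp}.
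\end{proof}

In particular, all subgroups of such a transitive group, each with $r$ generators, can be listed in time $\poly(n)$.

\begin{lemma}\label{linear}
For every $\varepsilon>0$ there is $\kappa=\kappa(r,\varepsilon)$ such that every finite linear group $P$ of dimension $d$, characteristic $p>0$ and rank at most $r$ has an abelian $p'$-subgroup of index at most $p^\kappa2^{\varepsilon d}$.
\end{lemma}
\begin{proof}
We may assume that the field is algebraically closed. First let $Q$ be a primitive irreducible linear group of dimension $e$ and rank at most $r$. Its abelian normal subgroups lie in the subgroup $Z$ of its scalars. Let $F$ be the Fitting subgroup and $E$ the product of the components of~$Q$. Since $FE$ contains its centralizer, $C_Q(F)\cap C_Q(E)=Z$.

The group $F$ has class at most $2$, for otherwise the last but one nontrivial term of its lower central series is abelian and not central. So the elements of $F$ are eigenvectors for the conjugation action of $F$ on the matrix algebra, and distinct cosets of $Z=Z(F)$ give distinct characters. Hence $o:=|F:Z|\le e^2$. All $Q$-conjugates of $g\in F$ have the same $o$th power, so at most $o$ of them lie in any coset of~$Z$. Thus $|Q:C_Q(F)|\le e^{4r}$.

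The group $Q/C_Q(E)$ embeds into $\aut(E/Z(E))$. Here $E/Z(E)$ is a product of at most $r$ simple groups $S$, because each has even order. Each $S$ has bounded order, or is of Lie type and of bounded Lie rank over a field of order $s^f$ with $s$ prime and $f$ bounded. If $s\ne p$, then $s\le 2e+1$ with finitely many exceptions~\cite{LS}. For $s=p$ there are boundedly many possibilities for $S$, each of order $p^{O(1)}$. It follows that
\begin{equation}\label{prim}
|Q:Z|\ \text{ divides }\ \nu u\quad\text{for some } u\le(2e)^{O(1)},
\end{equation}
where the integer $\nu\le p^{O(1)}$ depends only on $p$ and $r$.

Now let $V_i$ be the composition factors of the natural $P$-module, and $d_i=\dim V_i$. Write $V_i$ as a direct sum of $t_i$ nonzero subspaces permuted by $P$, with $t_i$ maximal. The stabilizer of a summand is irreducible and primitive on it. The transitive group induced on the summands has order $t_i^{O(1)}$ by Lemma~\ref{order}. Let $B\trianglelefteq P$ consist of the elements acting as a scalar on each summand of each $V_i$. By~\eqref{prim}, the exponent of $P/B$ divides $\nu\cdot{\rm lcm}_i\,u_i$ for some $u_i\le(2d_i)^{O(1)}$.

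We have $u_i\le2^{\varepsilon d_i/(2b)}$ unless $d_i$, and hence $u_i$, is bounded in terms of $r$ and~$\varepsilon$. So the least common multiple is at most a constant times $2^{\varepsilon d/(2b)}$. By Lemma~\ref{order}, the index $|P:B|$ is at most a constant times $\nu^b2^{\varepsilon d/2}$. Finally, $B$ is an extension of a $p$-group by an abelian $p'$-group. The $p$-group has exponent less than $pd$, hence order at most $(pd)^b$. A Schur--Zassenhaus complement to it is the required subgroup.
\end{proof}

\subsection{Factorizations}
We need the following consequences of the classification.

\begin{theorem}\label{cfsg}\
\begin{enumerate}
\item \cite[Theorem~D]{LPS} Let $a>10$, and let $\alt(a)$ or $\sym(a)$ be a product of two subgroups not containing $\alt(a)$. Then for some $1\le s\le5$, one of them lies between $\alt(a-s)$ and $\sym(a-s)\times\sym(s)$, and the other is $s$-homogeneous.
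\item \cite{L84} An almost simple primitive group of degree $m$ has order less than~$m^9$, unless its socle is alternating and acts on subsets or partitions, or is classical and acts on subspaces or pairs of subspaces of a natural module.
\item \cite[Table~5.2.A]{KL} A proper subgroup of a simple symplectic, unitary or orthogonal group with natural module $V$ of large dimension $d$ has index at least $|V|^{1-3/d}$.
\item {\rm(Hering; see \cite[Appendix~1]{L87})} Apart from finitely many values of $p^N$, a subgroup of $\GL_N(p)$ that is transitive on nonzero vectors lies in $\GaL_1(p^N)$, or contains $\SL_a(q_0)$, $\Sp_a(q_0)$ or, for $a=6$, $G_2(q_0)'$, where $q_0^a=p^N$ and $a\ge2$.
\end{enumerate}
\end{theorem}

Let $T=\alt(a)$ or $\PSL_d(q)$, with $a$ or $d$ large. A subgroup $D\le T$ is called {\it basic} if it is, respectively, the pointwise stabilizer of $s$ points with $1\le s\le5$, or the normal subgroup $q^{d-1}{:}\SL_{d-1}(q)$ of the stabilizer of a point or a hyperplane. There are at most five conjugacy classes of basic subgroups. The group $N_T(D)/D$ is $\sym(s)$ or is cyclic of order less than~$q$. The group $D$ is perfect and has exactly one non-abelian composition factor, denoted by~$D^*$. Consequently,
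\begin{equation}\label{subn}
|D^*|\ \text{ divides the index of every proper subnormal subgroup of } D.
\end{equation}

\begin{theorem}\label{fact}
Let $c$ be large enough in terms of $r$, let $T\notin\Gamma_c$ be simple, and let $T\le L\le\aut(T)$. Suppose that $L=TY=PY$ for subgroups $P$ and $Y$, where $P$ has rank at most $r$ and $R=T\cap Y\ne T$. Then $T$ is $\alt(a)$ or $\PSL_d(q)$, and $D\le R\le N_T(D)$ for a basic subgroup $D$. Moreover, every subgroup of $\aut(T)$ of rank at most $r$ that contains~$P$ is transitive on the $a$ points in the first case, and normalizes a Singer subgroup of $\PGL_d(q)$ in the second.
\end{theorem}
\begin{proof}
For alternating $T$ this follows from Theorem~\ref{cfsg}(1), since $P$ cannot contain $\alt(a-5)$. Let $T$ be classical with natural module $V$ of large dimension $d$. Thus $|V|=q^d$, or $q^{2d}$ in the unitary case, where $q=p^f$, and $|\out(T)|\le 2df$. The preimage of $P\cap T$ in the quasisimple matrix group has rank at most $r+1$. By Lemma~\ref{linear} with $\varepsilon=1/20$, it has an abelian $p'$-subgroup $B$ such that
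\begin{equation}\label{index}
|T:R|=|L:Y|\le|P|\le 2df\,p^\kappa\,2^{d/20}\,|B|\le|V|^{1/10}\,|B|.
\end{equation}
On each irreducible summand $U$ of $V$, the group $B$ spans a field of order $|U|$. Hence $|B|<|V|$.

Suppose that $T$ is not linear. Then $V$ is an orthogonal sum of nondegenerate $B$-invariant subspaces $U$, each irreducible or a sum of two irreducible subspaces dual to one another. In the latter case, $B$ induces on $U$ a group of order less than $|U|^{1/2}$. In the former case, taking adjoints is an automorphism $\sigma$ of the above field with $\sigma^2=1$, and $xx^\sigma=1$ for $x\in B$. If $\sigma\ne1$, the induced group has order at most $|U|^{1/2}+1$ and $|U|\ge4$. If $\sigma=1$, it lies in $\{\pm1\}$. In all cases its order is at most $|U|^{4/5}$. So $|T:R|\le|V|^{9/10}$, contrary to Theorem~\ref{cfsg}(3).

Thus $T=\PSL_d(q)$ and $|T:R|\le q^{11d/10}$. Theorem~\ref{cfsg}(2), applied to a maximal subgroup of $T$ containing~$R$, shows that $R$ is reducible. The stabilizer of a subspace of dimension between $2$ and $d-2$ has index at least $q^{2d-4}$. So does the stabilizer of two distinct subspaces of dimension $1$ or $d-1$. Hence $R$ fixes exactly one proper nonzero subspace, a point or a hyperplane. It is also fixed by $Y$, and so $L=TY\le\PGaL_d(q)$. Since $L=PY$, the group $P$ is transitive on points or on hyperplanes, and these two conditions are equivalent.

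Let $P\le P_1\le\aut(T)$ with $P_1$ of rank at most $r$, and put $P_2=P_1\cap\PGaL_d(q)$. The preimage of $P_2$ in $\GaL_d(q)$ is transitive on nonzero vectors and has rank at most $r+1$. The groups $\SL_a(q_0)$, $\Sp_a(q_0)$ and $G_2(q_0)'$ in Theorem~\ref{cfsg}(4) contain elementary abelian groups of order $p^{\lceil N/6\rceil}$, where $N=df$. Therefore this preimage lies in $\GaL_1(p^N)$. Let $\ell$ be a Zsigmondy prime for $p^N-1$. As $\ell>N$, the preimage has a unique subgroup of order~$\ell$. This subgroup is $\mathbb F_q$-linear, and its centralizer in ${\rm End}_{\mathbb F_p}(V)$ is a field of order~$q^d$. So $P_2$ has a unique subgroup of order~$\ell$, and its centralizer in $\PGL_d(q)$ is a Singer subgroup. Since $P_2\trianglelefteq P_1$, the group $P_1$ normalizes that Singer subgroup.

In particular, $|P|\le df(q^d-1)/(q-1)$. By~\eqref{index}, the group $R$ has index at most $df$ in the stabilizer $N_T(D)$ of its fixed subspace. So the index in $D$ of the core of $D\cap R$ divides $(df)!$. Since $((df)!)_p\le q^d<|D^*|_p$, statement~\eqref{subn} gives $D\le R$.
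\end{proof}

\section{Powers of simple groups normalized by a transitive group}\label{s:normal}

\subsection{The number of factors}

\begin{lemma}\label{factors}
There is $k_0=k_0(r)$ with the following property. Let $T$ be simple, and let $A=T_1\times\cdots\times T_k\cong T^k$ be transitive on $\Delta$ and normalized by a transitive group $P\le\sym(\Delta)$ of rank at most~$r$.
\begin{enumerate}
\item If $T$ is abelian, then $k\le k_0$.
\item Let $T$ be non-abelian, and let $R_i$ be the projection of a point stabilizer $A_\delta$ to $T_i$. Then $R_i=T_i$ for at most $2k_0$ indices $i$, and each prime divides $|T_i:R_i|$ for at most $k_0$ indices~$i$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $T=C_p$, then $P\le\AGL_k(p)\le\GL_{k+1}(p)$. Lemma~\ref{order} gives $p^k\le|P|_p\le(p(k+1))^b$, which bounds $k$.

To prove (2), fix a prime $p$ and put $m=|\Delta|$. Let $Q$ be a Sylow $p$-subgroup of $P$, let $\widehat Q\ge Q$ be one of $PA$, and put $B=\widehat Q\cap A=B_1\times\cdots\times B_k$. The shortest orbits of a Sylow $p$-subgroup of a transitive group of degree $m$ have length $m_p$ \cite[Theorem~3.4]{W}. So $\widehat Q$ has an orbit $\Theta$ of length $m_p$, and both $Q$ and $B$ are transitive on it. The indices $|T_i:R_i|$ do not depend on $\delta$, so we take $\delta\in\Theta$. Then $B_\delta$ is a Sylow subgroup of $A_\delta$. On the set of orbits of the Frattini subgroup $\frat(B)$ in~$\Theta$, the group $B$ induces the regular elementary abelian group
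$$
\overline B=B/B_\delta\frat(B),
$$
and $Q$ induces a transitive group normalizing it. By (1), $\dim\overline B\le k_0$. If $p$ divides $|T_i:R_i|$, then the projection of $B_\delta$ to $B_i$ is proper. Each such $i$ contributes at least one to $\dim\overline B$, so there are at most $k_0$ of them.

Let $J=\{i:R_i=T_i\}$ and $T_J=\prod_{i\in J}T_i$. The projection $A'$ of $A_\delta$ to $T_J$ is subdirect. Hence it is a product of full diagonal subgroups over the classes of a partition of $J$, say $s$ of them. The quotient $A'/(A_\delta\cap T_J)$ is a section of $\prod_{i\notin J}R_i$. So it has no composition factor $T$, and therefore $A'\le A_\delta$. As $A_\delta$ contains no $T_i$, every class has at least two elements, and $s\le|J|/2$. Now let $p=2$. The projection of $B_\delta$ to $T_J$ is a Sylow subgroup of $A'$, so it is isomorphic to $B_1^s$. Comparing the numbers of generators of $B_1^s$ and $B_1^{|J|}$, we get $k_0\ge\dim\overline B\ge|J|-s\ge|J|/2$.
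\end{proof}

\subsection{Large factors}
From here to the end of Section~\ref{s:main}, $G\le\sym(\Omega)$ is a transitive group of rank at most~$r$.

\begin{lemma}\label{large}
Let $c$ be large enough in terms of $r$. Let $M\le\sym(\Omega)$ be a nontrivial power of a simple group $T\notin\Gamma_c$, and suppose that $G$ normalizes $M$. Let $\Delta$ be an $M$-orbit, $\delta\in\Delta$, and $S$ a simple factor of $M$ acting nontrivially on~$\Delta$. Then
\begin{enumerate}
\item $T$ is $\alt(a)$ or $\PSL_d(q)$, and $M^\Delta\cong T^k$ with $k\le8k_0$,
\item $D\le S_\delta\le N_S(D)$ for a basic subgroup $D$ of $S$,
\item the image of $N_G(S)$ in $\aut(S)$ is transitive on the $a$ points or normalizes a Singer subgroup, respectively,
\item $C(M^\Delta)\in\Gamma_6$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the notation of Lemma~\ref{factors} for $A=M^\Delta$ and $P=G^\Delta$. The $T_i$ are identified with the factors of $M$ that act nontrivially on~$\Delta$. None of them fixes a point of~$\Delta$. Let $\Delta_i$ be the set of orbits of $\prod_{j\ne i}T_j$ on $\Delta$. The group $T_i$ is transitive on $\Delta_i$ with point stabilizer $R_i$, and it acts trivially on the other $\Delta_j$. So the natural map $\Delta\to\prod_j\Delta_j$ is surjective.

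The group $P_i=N_P(T_i)$ is transitive on $\Delta_i$. Otherwise, the $P$-images of one of its orbits would give a proper nonempty subset of $\Delta_j$ for each $j$ in the $P$-orbit of~$i$. The number of coordinates of a point that lie in these subsets would be a nonconstant $P$-invariant function on~$\Delta$.

Suppose that $1<R_i<T_i$. Let $Y$ be the image in $\aut(T_i)$ of the stabilizer in $T_iP_i$ of the element of $\Delta_i$ containing~$\delta$. Then $R_i$ is normal in $R=T_i\cap Y$, so $R\ne T_i$. Theorem~\ref{fact} applies to the images of $T_iP_i$ and $P_i$. It shows that $T$ is alternating or linear, that (3) holds for $S=T_i$, and that
\begin{equation}\label{chain}
(T_i)_\delta\trianglelefteq R_i\trianglelefteq R\quad\text{and}\quad D\le R\le N_{T_i}(D)
\end{equation}
for a basic subgroup $D$. The index $|T_i:N_{T_i}(D)|>1$ takes at most five values, and $|T_i:R_i|$ is even if $R_i=1$. So there are at most six primes such that each index $|T_i:R_i|\ne1$ is divisible by one of them. Lemma~\ref{factors} gives $k\le8k_0$.

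Let $p=2$ if $T$ is alternating, and let $p$ be the defining characteristic otherwise. Let $e$ be the largest order of a $p$-element of $\aut(T)$. Then $e\le a$ or $e\le2d^2q$, respectively. The group $C(A)$ is a section of $A$, and $N(A)/C(A)\le\aut(T)\wr\sym(k)$. So the $p$-elements of $P$ have order at most $ke^2$, and by Lemma~\ref{order},
$$
|T_i:(T_i)_\delta|_p\le|\Delta|_p\le|P|_p\le(8k_0e^2)^b.
$$
On the other hand, $|T|_p$, and $|D^*|_p$ when it is defined, are at least $2^{(a-8)/2}$ or $q^{d^2/5}$, respectively. For large $c$ these numbers exceed $(8k_0e^2)^b$.

In particular, $(T_i)_\delta\ne1$. This group is normal in $R_i$ and differs from $T_i$, so $1<R_i<T_i$ for every~$i$. This proves (1) and (3). By~\eqref{chain}, the group $D\cap(T_i)_\delta$ is subnormal in $D$, and its index divides $|T_i:(T_i)_\delta|$. Now \eqref{subn} gives (2).

Finally, the basic subgroup $D_i$ given by (2) is characteristic in $(T_i)_\delta$. Therefore $\prod D_i\le A_\delta\le N_A(A_\delta)\le\prod N_{T_i}(D_i)$, and (4) follows.
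\end{proof}

We now fix $c\ge3r+3$ for which Lemma~\ref{large} holds. A group is called {\it small} if it lies in $\Gamma_c$, and {\it large} otherwise. By~\eqref{bcp}, a small simple subgroup of $\sym(n)$ has order at most $n^\gamma$. So one can decide in polynomial time whether a simple permutation group is small. We also fix one copy of each finite simple group, together with a tuple of its usual permutation or matrix generators.

\begin{theorem}\label{list}
Given $G$, one can construct in time $\poly(n)$ a list of monomorphisms $T\to\sym(\Omega)$, where $T$ ranges over alternating and linear simple groups, with the following property. Every simple factor $S$ of every group $M$ as in Lemma~\ref{large} is the image of one of them.
\end{theorem}
\begin{proof}
Put $G_1=N_G(S)$, and let $\Theta$ be the support of $S$. The $G_1$-orbits on $\Theta$ correspond to the $G$-orbits on the pairs $(S',\delta)$, where $S'$ is a $G$-conjugate of $S$ moving~$\delta$. A given point is moved by at most $8k_0$ factors, so there are at most $8k_0$ such orbits. An isomorphism $\iota:T\to S$ gives a homomorphism $\varphi:G_1\to\aut(T)$ and an action of $E=T\rtimes_\varphi G_1$ on~$\Theta$. We enumerate the following data, which determine~$\iota$.\smallskip

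(a) The subgroup $G_1$ and the group $T$. Here $a\le n$ or $(q^d-1)/(q-1)\le n$, and we represent $\aut(T)$ as a permutation group of degree at most $2n$.\smallskip

(b) The homomorphism $\varphi$. Changing $\iota$ conjugates it by an arbitrary element of $\aut(T)$. If $T$ is alternating, then by Lemma~\ref{large}(3) we may take for $\varphi$ the action of $G_1$ on the cosets of a subgroup. If $T$ is linear, we may assume that the image lies in the normalizer of one fixed Singer subgroup. This normalizer is generated by $\GaL_1(q^d)/\mathbb F_q^*$ and the polarity of the trace form, so it has order at most $2n\log_2(q^d)$. We try all images of $r$ generators of $G_1$ in it.\smallskip

(c) A point stabilizer $E_\delta$ for each of the at most $8k_0$ orbits of $E$ on $\Theta$. By Lemma~\ref{large}(2), we can choose $\delta$ so that $T_\delta=T\cap E_\delta$ lies between $D$ and $N_T(D)$ for one of at most five fixed basic subgroups $D$. This leaves $O(n)$ possibilities for $T_\delta$. The group $E_\delta/T_\delta$ embeds into $G_1$. So $E_\delta$ is generated by $T_\delta$ and $r$ of its right cosets in $E$, and the number of these cosets is at most $n|G|$.\smallskip

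(d) A $G_1$-equivariant injection into $\Omega$ of the disjoint union of the coset spaces $E/E_\delta$. It is determined by the images of at most $8k_0$ points.\smallskip

By Lemma~\ref{order}, there are $\poly(n)$ choices in all. For each consistent choice, we output the resulting action of $T$ on $\Omega$, trivial outside the image of the injection, provided that it is faithful.
\end{proof}

\subsection{Small factors}
A permutation group $A$ is said to be {\it admissible} if it is a small minimal normal subgroup of a primitive group that has a transitive subgroup of rank at most $r$. Fix $c_1\ge c$ such that $\Gamma_{c_1}$ contains $\sym(8k_0)$ and all the groups $\AGL_{2k_0}(p)$.

\begin{lemma}\label{small}
One can construct in time $\poly(m)$ a list $\mathcal A_m$ of transitive subgroups of $\sym(m)$ that contains a conjugate of every admissible group of degree~$m$. Each $A\in\mathcal A_m$ is isomorphic to $T^k$ with $T$ small and simple and $k\le2k_0$. The group $N(A)$ lies in $\Gamma_{c_1}$, has order $m^{O(1)}$, and can be listed within the same time.
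\end{lemma}
\begin{proof}
Let $A\cong T^k$ be transitive, with $T$ small and $k\le2k_0$. If $T=C_p$, then $N(A)=\AGL_k(p)$. Otherwise $C(A)$ is a section of $A$, the group $N(A)/C(A)$ embeds into $\aut(T)\wr\sym(k)$, and $\out(T)$ is solvable. In both cases $N(A)\in\Gamma_{c_1}$. An element of $N(A)$ is determined by the images of one point and of $2k$ generators of~$A$. So $N(A)$ can be listed in time polynomial in $|A|$.

Now let $A\cong T^k$ be admissible, and $L$ the corresponding primitive group. If $T$ is non-abelian, then $L_\delta$ permutes the factors transitively, so all the indices $|T_i:R_i|$ are equal. Hence $k\le2k_0$ in all cases, by Lemma~\ref{factors}. Since $L\le N(A)$, we have $|A|\le m^{\gamma(c_1)}$ by~\eqref{bcp}. By the O'Nan--Scott theorem, $A_\delta$ is trivial, or a power of~$T$, or isomorphic to $(T\cap Y)^k$ for a maximal subgroup $Y$ of an almost simple group with socle~$T$. Such a group $T\cap Y$ has four generators~\cite{BLS}. Thus $A_\delta$ has $4k$ generators.

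So it suffices to run through the groups $T^k$ with $T$ small, $k\le2k_0$ and $|T|^k\le m^{\gamma(c_1)}$, and to list their actions on the cosets of the core-free $4k$-generated subgroups of index~$m$.
\end{proof}

\begin{corollary}\label{over}
Given a transitive group $P\le\sym(\Delta)$ of degree $m$ and rank at most~$r$, one can list in time $\poly(m)$ all subgroups of $\sym(\Delta)$ that are normalized by~$P$ and permutation isomorphic to a member of $\mathcal A_m$.
\end{corollary}
\begin{proof}
A bijection $\Delta\to[m]$ that conjugates $P$ into $N(A)$, where $A\in\mathcal A_m$, is determined by the images of one point and of $r$ generators of~$P$.
\end{proof}

\begin{corollary}\label{chains}
The number of chains of $G$-invariant partitions of $\Omega$ is $n^{O(1)}$.
\end{corollary}
\begin{proof}
These chains correspond to the chains of subgroups containing a fixed point stabilizer. A maximal subgroup of index $m$ in a group of rank at most $r$ is a point stabilizer for a homomorphism into $N(A)$ with $A\in\mathcal A_m$. So there are $m^{O(1)}$ such subgroups. Hence there are $n^{O(1)}$ maximal chains with a given sequence of indices. By induction, the number of ordered factorizations of $n$ is at most $n^2$, since $\sum_{m\ge2}m^{-2}<1$. Finally, a maximal chain has at most $2n$ subchains.
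\end{proof}

The invariant partitions of a transitive group can be listed in time polynomial in $n$ and their number. For this, one repeatedly forms the least block containing a given block and a given point.

\section{Frames}\label{s:frames}

\subsection{Frames and cosets}
Let $\fD$ be a partition of $\Omega$ into classes of size $m>1$, possibly into one class. A {\it frame} on $\fD$ with group $F\le\sym(m)$ is a family
$$
\Phi=(\Phi_\Delta)_{\Delta\in\fD},\qquad\Phi_\Delta=\lambda_\Delta F,
$$
where each $\lambda_\Delta:\Delta\to[m]$ is a bijection. Bijections $\Omega\to\Omega'$ carry frames to frames in the obvious way. The stabilizer of $\Phi$ in a group $K$ is denoted by $K_\Phi$. For $K=\sym(\Omega)$, it is permutation isomorphic to $F\wr\sym(\fD)$.

For a coset $C\subseteq\sym(\fD)$ of a group $W$, let $\Phi*C$ be the set of permutations that preserve $\Phi$ and induce an element of $C$. It is a coset of a group isomorphic to $F\wr W$.

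A {\it labeling coset} of $\Omega$ is a set $\lambda V$, where $\lambda:\Omega\to[n]$ is a bijection and $V\le\sym(n)$. We identify $[m]\times[n/m]$ with $[n]$ in a fixed way. For a labeling coset $\Lambda$ of $\fD$ with group $V$, let $\Phi*\Lambda$ consist of the maps
$$
\delta\mapsto(\delta^{\mu_\Delta},\Delta^\mu)\qquad(\delta\in\Delta\in\fD),
$$
where $\mu_\Delta\in\Phi_\Delta$ and $\mu\in\Lambda$. It is a labeling coset of $\Omega$ with group $F\wr V$.

\subsection{Standard copies}\label{ss:std}
Let $A\cong T^k$ be transitive on $\Delta$, where $T$ is simple and $|\Delta|=m$. An isomorphism $T^k\to A$ gives a tuple of generators of $A$. Breadth-first search from a point $\delta$ along these generators gives a numbering $\Delta\to[m]$, and hence a tuple of elements of $\sym(m)$. Composing the isomorphism with an inner automorphism has the same effect on this tuple as changing $\delta$. So at most $m\,|\out(T^k)|$ tuples arise. The lexicographically least one depends only on the permutation isomorphism type of~$A$. It generates a group $A_0$, the {\it standard copy} of~$A$.

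The bijections $\Delta\to[m]$ that take $A$ to $A_0$ are exactly the numberings that give the least tuple, and they form a coset of $N(A_0)$. For bounded $k$, this coset is computed in polynomial time from one isomorphism $T^k\to A$ and representatives of $\out(T)$. We use it in two situations.\medskip

{\it Frames of the first kind.} Let $\fD$ be $G$-invariant, $\Delta\in\fD$, and $A$ one of the groups listed in Corollary~\ref{over} for $P=G^\Delta$. The required isomorphisms are found by exhaustive search. Define the frame $\Phi(A)$ by assigning to the class $\Delta^g$, $g\in G$, all bijections that take $A^g$ to $A_0$. Its group is $N(A_0)\in\Gamma_{c_1}$.\medskip

{\it Frames of the second kind.} Let $M$ be as in Lemma~\ref{large}, $\fD$ the set of its orbits, and $U$ a Sylow $2$-subgroup of $M$. The groups $M^\Delta$ have a common standard copy~$A_0$. The required isomorphisms are supplied by Theorem~\ref{list}, and the outer automorphisms of alternating and linear groups are known explicitly. Kantor's algorithms \cite{K85,K90} find Sylow subgroups, elements conjugating one to another, and their normalizers in polynomial time. Let $U_0$ be the Sylow $2$-subgroup of $A_0$ that they produce from the least tuple. Define the frame $\Phi(M,U)$ by assigning to $\Delta\in\fD$ all bijections that take $(M^\Delta,U^\Delta)$ to $(A_0,U_0)$. Its group is $F=N(A_0)\cap N(U_0)$. The frame is computed by the same algorithms and the Frattini argument.

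Here too $F\in\Gamma_{c_1}$. Indeed, $C(A_0)\in\Gamma_6$ by Lemma~\ref{large}(4). The group $F/C(A_0)$ embeds into $N_1\wr\sym(k)$, where $k\le8k_0$ and $N_1$ is the normalizer in $\aut(T)$ of a Sylow $2$-subgroup of~$T$. The group $N_1$ is solvable by the Feit--Thompson theorem and the solvability of $\out(T)$.

\subsection{Natural frames}
Let $G\le K\le\sym(\Omega)$ and $n>1$. The {\it natural} frames of $K$ are the following:
\begin{itemize}
\item $\Phi(A)$, where $\Delta$ is a minimal $K$-block and $A$ is a small minimal normal subgroup of~$K^\Delta$,
\item $\Phi(M,U)$, where $M$ is a large minimal normal subgroup of $K$.
\end{itemize}
A natural frame of the first kind is $K$-invariant. Neither kind depends on the choice of $G$ in $K$. So a bijection conjugating $K$ to $K'$ carries the natural frames of $K$ to those of~$K'$.

\begin{lemma}\label{natural}
Let $M$ be a minimal normal subgroup of $K$.
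\begin{enumerate}
\item If $M$ is small, then $K$ has a natural frame of the first kind.
\item Let $M$ be large, with orbit set $\fD$. Then the frames $\Phi=\Phi(M,U)$ form one $M$-orbit, and $K=K_\Phi M$. If $GM\le H\le K$, then $M$ is the product of all large minimal normal subgroups of $H_\fD$.
\item The natural frames on a given partition $\fD$ form at most three $K_\fD$-orbits.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a minimal $K$-block $\Delta$ inside an $M$-orbit. Then $M^\Delta$ is a small transitive normal subgroup of $K^\Delta$. It contains a minimal normal subgroup of $K^\Delta$.

(2) The first statement is Sylow's theorem together with the Frattini argument. The group $M$ is a product of large minimal normal subgroups of $H_\fD$. Any minimal normal subgroup of $H_\fD$ outside $M$ centralizes $M$. It embeds into $\prod_\Delta C(M^\Delta)$, so it is small by Lemma~\ref{large}(4).

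(3) A primitive group has at most two minimal normal subgroups. By (2) with $H=K$, at most one large minimal normal subgroup has orbit set~$\fD$.
\end{proof}

\section{The main algorithm and proofs of Theorems~\ref{cosets} and~\ref{main}}\label{s:main}

\subsection{Proof of Theorem~\ref{cosets}}
The list is constructed by the following recursion.\medskip

\centerline{\bf Main Algorithm.}\medskip

\noindent{\bf Input:} groups $G\le H\le\sym(\Omega)$, with $G$ transitive of rank at most $r$.

\noindent{\bf Output:} a list $\cL(G,H)$ of cosets as in Theorem~\ref{cosets}.\medskip

\noindent{\bf Step 1.} Put the coset $\{1\}$ on the list. If $n=1$, stop.\medskip

\noindent{\bf Step 2.} For each monomorphism $\iota:T\to\sym(\Omega)$ given by Theorem~\ref{list} and each fixed generator $t$ of $T$, put the coset $\{\iota(t)\}$ on the list.\medskip

\noindent{\bf Step 3.} For each $H$-invariant partition $\fD$ with classes of size $m>1$, perform Steps~4--6.\medskip

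\noindent{\bf Step 4.} Choose $\Delta\in\fD$. Let $\cF$ be the set of frames $\Phi(A)$, where $A$ runs over the groups given by Corollary~\ref{over} for $P=G^\Delta$.\medskip

\noindent{\bf Step 5.} Find the product $M$ of all large minimal normal subgroups of $H_\fD$. If $M$ is a power of a simple group and has orbit set $\fD$, add one frame $\Phi(M,U)$ to $\cF$.\medskip

\noindent{\bf Step 6.} Find $\cL(G^\fD,H^\fD)$ recursively. Put on the list all the cosets $\Phi*C$ with $\Phi\in\cF$ and $C\in\cL(G^\fD,H^\fD)$.\medskip

The group of each coset on the list is an iterated wreath product of groups of frames and a trivial group. So it lies in $\Gamma_{c_1}$, which is property~(1).

We prove property (2) by induction on $n$. Let $K>H$, and let $M$ be a minimal normal subgroup of~$K$. If $M$ is large and $M\not\le H$, then some simple factor of $M$ is not contained in~$H$. By Theorem~\ref{list}, Step~2 lists generators of this factor, and one of them lies in $K\setminus H$.

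In the remaining cases, there are a $K$-invariant partition $\fD$ and a frame $\Phi$ in the corresponding set $\cF$ such that
\begin{equation}\label{split}
K=K_\Phi H_\fD.
\end{equation}
Indeed, if $M$ is small, then Step~4 lists the $K$-invariant frame of Lemma~\ref{natural}(1), because its group $A$ is admissible. If $M$ is large and $M\le H$, then by Lemma~\ref{natural}(2) Step~5 recovers $M$ from its orbit set.

Next we choose $x\in K\setminus H$ and $C\in\cL(G^\fD,H^\fD)$ with $x^\fD\in C$. If $K^\fD>H^\fD$, they exist by induction. Otherwise $K_\fD>H_\fD$, and we take $x\in K_\fD\setminus H$ and $C=\{1\}$. By~\eqref{split}, there is $h\in H_\fD$ such that $xh$ preserves $\Phi$. Then $xh\in K\setminus H$ and $xh\in\Phi*C$, as required.\medskip

It remains to estimate the running time. The recursive calls correspond to chains of $H$-invariant partitions, so there are $\poly(n)$ of them by Corollary~\ref{chains}. A coset on the list is determined by such a chain, one frame at each of its levels, and one coset from Step~1 or~2 of the last call. A level with classes of size $m$ offers $m^{O(1)}$ frames, and the product of these sizes divides $n$. Hence the list has length $\poly(n)$. By Sections~\ref{s:normal} and~\ref{s:frames}, every step takes polynomial time.\hfill$\square$

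\subsection{Proof of Theorem~\ref{main}}\label{ss:proof}
To find $\aut(X)$, start with $H=G$. By Lemma~\ref{lm} of the Appendix, compute $\aut(X)\cap C$ for all $C\in\cL(G,H)$. If all these intersections lie in~$H$, then $H=\aut(X)$ by Theorem~\ref{cosets}. Otherwise, adjoin a new automorphism to $H$ and repeat. There are at most $1+\log_2n!$ rounds.\medskip

For the remaining statements, we associate with each group $K\ge G$ a set $\lab(K)$ of labeling cosets. If $n=1$, it consists of the only one. If $n>1$, choose a representative of each $K_\fD$-orbit of natural frames on each partition $\fD$. Let $\lab(K)$ consist of the cosets $\Phi*\Lambda_1$, where $\Phi$ is a chosen frame on $\fD$ and $\Lambda_1\in\lab(K^\fD)$. By Lemma~\ref{natural}, this set is nonempty, and each chain of partitions contributes at most $3^{\log_2n}$ members. So $\lab(K)$ can be constructed from $G$ and $K$ in time $\poly(n)$. The groups of its members lie in $\Gamma_{c_1}$.

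\begin{lemma}\label{lab}
Let a bijection $f:\Omega\to\Omega'$ conjugate $K$ to $K'$. Then, whatever representatives are chosen, for each $\Lambda\in\lab(K)$ there are $\Lambda'\in\lab(K')$ and $x\in K$ such that $\Lambda=xf\Lambda'$.
\end{lemma}
\begin{proof}
Let $n>1$ and $\Lambda=\Phi*\Lambda_1$, where $\Phi$ is a frame on $\fD$. Put $\fD'=\fD^f$. By induction, there are $x_1\in K$ and $\Lambda_1'\in\lab((K')^{\fD'})$ with $\Lambda_1=(x_1f)^\fD\Lambda_1'$. The image of $\Phi$ under $x_1f$ is a natural frame of $K'$. So some $z\in K'_{\fD'}$ takes it to a chosen frame $\Phi'$. The bijection $x_1fz$ takes $\Phi$ to $\Phi'$ and induces the same map $\fD\to\fD'$ as $x_1f$. Hence $\Lambda=x_1fz\,(\Phi'*\Lambda'_1)$, and $x_1fz\in Kf$.
\end{proof}

Now find $K=\aut(X)$ and $K'=\aut(Y)$. If $f$ is an isomorphism from $X$ to $Y$, then so is $xf$ for each $x\in K$. Therefore, by Lemma~\ref{lab}, the objects are isomorphic if and only if there are $\lambda V\in\lab(K)$ and $\lambda'V\in\lab(K')$ such that some element of $V$ takes $X^\lambda$ to $Y^{\lambda'}$. This is tested by Lemma~\ref{lm}, which also produces an isomorphism.

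Lemma~\ref{lab} shows in addition that the set of pairs
$$
(V,\ \text{the $V$-orbit of }X^\lambda),\qquad\lambda V\in\lab(K),
$$
depends only on the isomorphism type of $X$. If the arities are bounded, we find the canonical representative of each of these orbits by Lemma~\ref{lm}. The least of them is a canonical form of~$X$.\hfill$\square$

\section{Almost all degrees and proof of Theorem~\ref{dense}}\label{s:dense}
In this section the rank is unrestricted, and all constants are absolute.

\subsection{The set $\cN$}
We call a primitive group of degree $m$ {\it ordinary} in three cases: it contains $\alt(m)$; or $m$ is prime and it lies in $\AGL_1(m)$; or $m-1$ is prime and it is $\PSL_2(m-1)$ or $\PGL_2(m-1)$ acting on the projective line. In the last two cases, the group has order at most $m^3$ and no section $\alt(6)$, and all its subgroups are $2$-generated (Dickson).

Let $\cE$ be the set of degrees of the primitive groups that are not ordinary. It contains $a^2$ and $\binom a2$ for all $a\ge7$. The next estimate is essentially due to Cameron, Neumann and Teague~\cite{CNT}.

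\begin{lemma}\label{sparse}
The set $\cE$ has at most $x^{1/2+o(1)}$ elements up to $x$. In particular, the series $\sum_{m\in\cE}1/m$ converges.
\end{lemma}
\begin{proof}
A non-ordinary primitive group that is not almost simple has degree a perfect power or the order of a non-abelian simple group. These degrees satisfy the bound.

Let $T$ be the socle of a non-ordinary almost simple group of degree $m\le x$. If $T=\alt(a)$, then $a=O(\sqrt x)$. If $T$ is of Lie type over $\mathbb F_q$, then its Lie rank is $O(\log x)$, and either $q=O(\sqrt x)$, or $T=\PSL_2(q)$ with $q=O(x)$ a proper prime power. So there are at most $x^{1/2+o(1)}$ possible socles. For each of them, Theorem~\ref{cfsg}(2) leaves $x^{o(1)}$ degrees. Indeed, either $m$ divides $|T|<x^9$, or the action is one of $O(\log^2x)$ actions on subsets, partitions or subspaces.
\end{proof}

For large $n$, put $y=\max(6,\lfloor\log\log\log\log n\rfloor)$. Let $n_0$ be the largest divisor of~$n$ whose prime factors are all at most $y$. Define $\cN$ by the conditions
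\begin{equation}\label{good}
n_0\le\log\log n\qquad\text{and}\qquad\text{no divisor $m\ge y$ of $n$ lies in $\cE$.}
\end{equation}
The second condition fails on a set of density zero, by Lemma~\ref{sparse}. The mean value of $\log n_0$ over $n\le x$ is at most $\sum_{p\le y(x)}\log p/(p-1)\le y(x)$. So by Markov's inequality, the first condition also fails on a set of density zero. Thus $\cN$ has density one. Below we fix $n\in\cN$, and with it $y$ and $n_0$. Note that $n_0^{n_0}=n^{o(1)}$, and that $m^2\nmid n$ for all $m>y$.

\subsection{Transitive groups of degree dividing $n$}

\begin{lemma}\label{types}
Every nontrivial transitive group $K$ of degree dividing $n$ has a minimal block $\Delta$, of size $m$, such that one of the following holds:
\begin{enumerate}
\item $m\le y$,
\item $m>y$, and $K^\Delta$ is ordinary and does not contain $\alt(m)$,
\item $m>y$, and $\Delta$ is an orbit of a minimal normal subgroup $M$ of $K$ with $M^\Delta=\alt(\Delta)$.
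\end{enumerate}
\end{lemma}
\begin{proof}
Let $M\cong T^t$ be a minimal normal subgroup, $\Theta$ one of its orbits, and $\Delta\subseteq\Theta$ a minimal block. By~\eqref{good}, we may assume that $m>y$ and $K^\Delta\ge\alt(m)$. Then $M^\Delta\ge\alt(m)$, so $\alt(m)$ is a section of~$T$.

Consider any primitive action of $K^\Theta$ on the classes of an invariant partition of $\Theta$, and let $a>1$ be its degree. The group $M$ is transitive on these classes. So $a\ge m$, the action is ordinary, and its image contains $\alt(a)$. Thus $T\cong\alt(a)$, and exactly one factor $S$ of $M$ moves the classes. Note that $a$ does not depend on the chosen partition.

For $\delta\in\Theta$ we have $S_\delta\le\alt(a-1)$. Suppose that $S_\delta$ lies in a maximal subgroup of $\alt(a-1)$, of index $i\ge a-1\ge y$. Then $ai$ divides $n$. So the action of $\alt(a-1)$ of degree~$i$ is ordinary, and $i=a-1$. Now $\binom a2$ divides $n$, contrary to~\eqref{good}. Hence $S$ acts naturally on each of its orbits in~$\Theta$.

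These orbits form a $K^\Theta$-invariant partition. If there is more than one, apply the second paragraph to a primitive action on unions of them. It also has degree~$a$, and it is moved by a factor $S'\ne S$. Then $S\times S'$ is transitive on the product of the two actions, and $a^2$ divides $n$, a contradiction. Therefore $\Theta=\Delta$, and (3) holds.
\end{proof}

\begin{lemma}\label{chains2}
A transitive group of degree dividing $n$ has $n^{O(1)}$ chains of invariant partitions.
\end{lemma}
\begin{proof}
Let $L$ be such a group. We count its maximal subgroups of index $m$ that contain a fixed point stabilizer.

Let $m>y$. If two of them have different cores, then one core is transitive on the cosets of the other subgroup. Their intersection then has index $m^2$, which does not divide~$n$. So all of them are subgroups of index $m$ in one ordinary quotient of~$L$, and there are at most $m^6$ of these.

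The intersection of all those with $m\le y$ has index dividing $n_0$. So there are at most $2^{n_0}$ of them.

The same bounds hold for the group induced on each block. A maximal chain has at most $\log_2n_0$ steps of index at most $y$. As in Corollary~\ref{chains}, there are at most $n^2\cdot n^6\cdot n_0^{n_0}$ maximal chains.
\end{proof}

\subsection{Proof of Theorem~\ref{dense}}
We redefine the natural frames of $K$, using the block systems $\fD$ of the three types in Lemma~\ref{types}.

In case (1), let $\Phi_\Delta$ consist of all bijections $\Delta\to[m]$. In case (2), take the frame $\Phi(A)$ defined as in Subsection~\ref{ss:std}, where $A$ is the socle of $K^\Delta$. Its group is $\AGL_1(m)$ or $\PGL_2(m-1)$. Both frames are $K$-invariant.

In case (3), the simple factors of $M$ have disjoint supports, and $M$ is the socle of $H_\fD$ whenever $M\le H\le K$. Let $\fE$ be the $K$-invariant partition defined by the relation $M_\delta=M_{\delta'}$ (cf.\ \cite[Section~3]{MP17}). Since $m\ge7$, the support of a factor $S$ is a grid: it consists of $m$ classes of $\fE$, and each of them meets each class of $\fD$ in the support exactly once. The group $S$ induces all even permutations of these $m$ classes and fixes the classes of $\fD$. So $S$ is determined by $\fD$, $\fE$ and one class of~$\fD$. Number the $m$ classes in each support. This numbers the points of every $\Delta\in\fD$ and defines a frame with group $F=\langle(1\,2)\rangle$. Since $\sym(m)=\alt(m)F$, all these frames $\Phi$ form one $M$-orbit. Hence $K=K_\Phi M$.\medskip

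Now modify the Main Algorithm as follows, keeping $y$ fixed during the recursion.
\begin{itemize}
\item At Step~2, list generators of the groups $S$ defined by all grids formed by two $G$-invariant partitions.
\item At Step~4, take the frame of case (1) if $m\le y$. Otherwise, take the frames $\Phi(A)$ for all copies $A$ of $C_m$ (for $m$ prime) or $\PSL_2(m-1)$ (for $m-1$ prime) normalized by $G^\Delta$. Such a copy exists only if $G^\Delta$ is $2$-generated and of order at most $m^3$. So the copies are listed in time $\poly(m)$, as in Corollary~\ref{over}.
\item At Step~5, add one frame of case (3) if $H$ and $\fD$ satisfy that case.
\end{itemize}
With Lemmas~\ref{types} and~\ref{chains2} in place of Lemma~\ref{natural} and Corollary~\ref{chains}, the arguments of Section~\ref{s:main} apply without further change. They show that $\cL(G,H)$ and $\lab(K)$ are constructed in time $\poly(n)$, that property~(2) of Theorem~\ref{cosets} holds, and that Lemma~\ref{lab} holds.\medskip

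It remains to replace Lemma~\ref{lm}, since $y$ is not bounded. The group $W$ of any of our cosets preserves a known chain of partitions $\fD_0,\ldots,\fD_j$, where $\fD_0$ consists of singletons, and it fixes each class of $\fD_j$. A class of $\fD_i$ contains $m_i$ classes of $\fD_{i-1}$, and its stabilizer induces on them the group $F_i$ of a frame. We have $|F_i|\le m_i^3$ if $m_i>y$, and the product of the other $m_i$ divides $n_0$. Hence
$$
\textstyle\prod_i|F_i|\le n^3\,n_0!\le n^{3+o(1)}.
$$
Run Luks's recursion (see the Appendix) on the sets $\Delta\times\Delta'$ with $\Delta,\Delta'\in\fD_i$. Passing to a subgroup of index at most $|F_i|^2$ splits such an invariant set into $m_i^2$ invariant sets of level $i-1$. These are processed one after another. The number of calls of level zero is at most $n^2\prod_i|F_i|^2$. So the automorphisms of $X$ in a coset of $W$ are found in time $\poly(n)$.

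For a labeling coset, order the pairs in $[n]^2$ so that all these sets are intervals, by a rule depending only on $m_1,\ldots,m_j$. The same recursion then finds the labelings that give the lexicographically least adjacency string. The cosets matched in Lemma~\ref{lab} have the same numbers~$m_i$. The proof is now completed as in Subsection~\ref{ss:proof}.\hfill$\square$

\section{Appendix. Isomorphisms in a coset of a $\Gamma_c$-group}
The algorithms in the next lemma are those of Luks~\cite{Lu}, Miller~\cite{Mi83}, and Babai and Luks~\cite{BL}. They are often stated for narrower classes of groups. We recall them to show that only the bound~\eqref{bcp} is needed.

\begin{lemma}\label{lm}
Let $c$ be fixed. Given objects $X$ and $Y$ on $\Omega$ and a coset $Ww\subseteq\sym(\Omega)$ with $W\in\Gamma_c$, one can find the isomorphisms from $X$ to $Y$ lying in $Ww$ in polynomial time. If $\Omega=[n]$ and $X$ consists of relations of bounded arity, one can also find in polynomial time a representative of the $W$-orbit of $X$ that depends only on $W$ and this orbit.
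\end{lemma}
\begin{proof}
{\it Luks's recursion.} Let a permutation group induce a $\Gamma_c$-group on a set~$I$, and let a condition on the elements of one of its cosets be attached to each $i\in I$. Suppose that for every subcoset $Uu$ and every $U$-invariant $J\subseteq I$, the elements of $Uu$ satisfying the conditions for all $i\in J$ form a coset or the empty set. Suppose also that this set can be found in polynomial time when $|J|=1$. Then it can be found in polynomial time for $J=I$. Indeed, if $U$ is intransitive on $J$, we treat its orbits one after another. Otherwise, $U$ acts primitively on some system of $m>1$ blocks. We treat each of the at most $m^\gamma$ cosets of the kernel block by block and unite the answers. By induction, there are at most $|J|^{\gamma+1}$ calls with a one-element set.

In particular, $Ww$ can be intersected with a coset $Vv$ of an arbitrary permutation group. For this, let $W\times V$ act on $I=\Omega$ through its first factor, and attach to $i$ the condition $i^g=i^h$ on $(g,h)\in Ww\times Vv$.\smallskip

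{\it Families of sets.} An $s$-tuple is a subset of $\Omega\times[s]$, and the members of an object can be treated one after another. So it suffices to solve the following problem. Given a coset $Uu\subseteq Ww$, a $U$-invariant set $\Delta$, and families $X$ and $Y$ of $N$ subsets of $\Delta$ and $\Delta^u$, find the elements of $Uu$ that take $X$ to~$Y$.

This is trivial if $|\Delta|=1$. Otherwise, after passing to the cosets of a kernel as above if $U$ is transitive, we have a partition of $\Delta$ into invariant sets $\Delta_1,\ldots,\Delta_m$ (the blocks or the orbits). For $j=1,\ldots,m$, we find the elements that match the traces of $X$ and $Y$ on the first $j$ of these sets and their images. Let $I$ be the set of traces of $X$ on $\Delta_1\cup\cdots\cup\Delta_{j-1}$. For $E\in I$, let $X_E$ be the family of traces on $\Delta_j$ of the members with trace $E$. Define $Y_{E'}$ likewise. Solve the problem recursively in $Uu$ for all pairs $X_E$, $Y_{E'}$ of equal size. Then apply Luks's recursion on $I$ to the coset found at the previous stage, with the conditions $(X_E)^g=Y_{E^g}$. The one-element case is an intersection of cosets. Since $\sum_{E,E'}|X_E|\,|Y_{E'}|\le N^2$, induction shows that there are at most $N^2|\Delta|^{\gamma+1}$ calls on a single point.\smallskip

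{\it Canonical representatives.} Relations of bounded arity form a string indexed by polynomially many tuples. The string placement algorithm of~\cite{BL} is Luks's recursion on these tuples, with the orbits and block systems chosen according to the natural order and the lexicographically least answers retained. So the same bound on the number of calls applies.
\end{proof}

\end{document}
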